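# Ordered random coding via one extra sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theis and Yosri proved that ordered random coding has the output distribution of importance resampling, while its index has entropy less than $C+\log(C+1)+4$ for any number of candidates. Here $C$ is the mean relative entropy of the target from the proposal. Their proof imports the rate from the Poisson functional representation and the sample quality from a theorem of Chatterjee and Diaconis. We prove both in about a page, using finitely many random variables and neither of those results. We add to the candidates one sample from the target, which is used only in the analysis. The strong functional representation lemma follows as a corollary.

## 1. The theorem

Logarithms are in base 2. Let $Q\ll P$ be a target and a proposal distribution, and put
$$w=\frac{dQ}{dP},\qquad D=D(Q\|P)=\mathbb E_Q\log w,\qquad \kappa=e^{-1}\log e .$$
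Let $Z_1,Z_2,\ldots\sim P$ and $S_1,S_2,\ldots\sim\mathrm{Exp}(1)$ be independent. There are three selection rules.

- **Minimal random coding** (MRC) [2] outputs one of $Z_1,\dots,Z_N$ with probability proportional to $w(Z_n)$, or uniformly if all these weights vanish. Write $Q_N$ for the law of its output.
- **Ordered random coding** (ORC) [1] selects
$$K_N=\operatorname*{argmin}_{n\le N}\frac{T_{N,n}}{w(Z_n)},\qquad T_{N,n}=\sum_{m=1}^n\frac{N}{N-m+1}S_m .$$
- **The Poisson functional representation** (PFR) [3] selects
$$K_\infty=\operatorname*{argmin}_{n\ge1}\frac{T_n}{w(Z_n)},\qquad T_n=\sum_{m=1}^n S_m .$$

Division by zero gives $+\infty$, and ties go to the smaller index. In the coding problem the target is $Q_X$, where the input $X$ is independent of the $Z_n$ and $S_n$. We then put $C=\mathbb E\,D(Q_X\|P)$ and assume $C<\infty$.

The main result of [1] is that ORC combines the guarantees of the other two rules. Parts (A)–(D) below are, respectively, Theorem 3.1, Corollary 3.4, Corollary 3.2 and Theorem 3.3 of that paper.

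**Theorem 1 (Theis–Yosri).** For every $N\ge1$:

**(A) Output law.** $Z_{K_N}\sim Q_N$.

**(B) Coding cost.** $H(K_N)<C+\log(C+1)+4$.

**(C) Sample quality.** If $w\le 2^B$ and $N=2^{D+t}$ with $t\ge2\kappa$, then
$$d_{\rm TV}(Q_N,Q)\le 4\left[2^{-t/8}+\sqrt2\exp\left(-\frac{(t/2-\kappa)^2}{4B^2}\right)\right].$$

**(D) Comparison with the PFR.** If $K_\infty$ is finite, then $K_N\le K_\infty$, with equality for all sufficiently large $N$.

## 2. Previous proofs and what is new

The difficulty lies in (B) and (C). I know of two routes to a bound of type (B).

**Through the Poisson process.** Theis and Yosri prove (D) and then quote Li and El Gamal's bound $\mathbb E\log K_\infty\le D+1+\kappa$. That bound is the core of the strong functional representation lemma [3].

The shortest version of this route that I know uses Li and Anantharam's analysis of the marked Poisson process [4], which shows that $K_\infty$ is conditionally geometric. It gives $\mathbb E\log K_\infty\le D+1$, and hence the entropy bound $C+\log(C+2)+2$; see [5, 6]. It requires both the comparison (D) and the analysis of an infinite point process.

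**Through the empirical divergence.** Phan, Khisti and Louizos [7] treat the index as the rank of the winner of an exponential race. They bound its expected logarithm by $\mathbb E\,D(\lambda\|u)+1+\kappa$, where $\lambda$ is the vector of normalised weights and $u$ is uniform.

A second argument must then compare this self-normalised divergence with $D$. In [7] the comparison costs a distribution-dependent term $\Delta/N$. Phan, Mackey and Alvarez-Melis [8] replace that term by a universal additive penalty, using a general theorem on self-normalised divergence estimates.

The sharper constants in [6, 9] concern exact samplers and entropy conditional on the shared randomness. They are not bounds on $H(K_N)$.

For (C), the proof in [1] uses the Chatterjee–Diaconis theorem [10] in the form given in [2], a conversion to total variation, and Hoeffding's inequality.

**What is new.** We replace these ingredients by one elementary coupling.

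**Theorem 2.** For every $N\ge1$, ORC can be coupled with a random variable $Y\sim Q$ so that
$$\mathbb E\,\frac{K_N}{w(Y)}\le\frac{2N}{N+1}. \tag{1}$$
Moreover, $Y=Z_{K_N}$ outside an event whose probability is, for every $a>0$, at most
$$Q(w>a)+\frac a{N+1}. \tag{2}$$

The proof uses one symmetry identity and the formula for the winner of an exponential race. It involves no point process, limit, comparison with the PFR, empirical divergence or concentration inequality. The coupling matters: with $Z_{K_N}$ in place of $Y$, the expectation in (1) can be infinite even for $N=1$.

To my knowledge, inequality (1) and the resulting proof of (B) are new. The other ideas have precedents.

- That resampling is exact once a target sample joins the pool is the invariance principle of conditional importance sampling [11].
- The race estimate (5) is a finite relative of the Poisson matching lemma [4, 7].
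- Bounding the error of resampling by exchangeability is known; see, for example, [12, Appendix F].
- The Zipf coding step is from [3].
- The proofs of (A) and (D) condense the ideas of [1]. Part (D) is no longer needed for (B).

## 3. The coupling

We use the race formula. If $E_1,\dots,E_N$ are independent $\mathrm{Exp}(1)$ variables, $v_1,\dots,v_N\ge0$ and $v_j>0$, then
$$\Pr\left(\frac{E_j}{v_j}<\frac{E_i}{v_i}\ \text{ for all } i\ne j\right)=\int_0^\infty v_je^{-t\sum_i v_i}\,dt=\frac{v_j}{\sum_i v_i}. \tag{3}$$

### ORC as a race, and proof of (A)

Give the candidates $Z_1,\dots,Z_N$ independent clocks $E_1,\dots,E_N\sim\mathrm{Exp}(1)$. Write $w_i=w(Z_i)$ and $W=w_1+\dots+w_N$. Define the winner and its rank by
$$J=\operatorname*{argmin}_{1\le j\le N}\frac{E_j}{w_j},\qquad K=1+\#\{i:E_i<E_J\}.$$
If $W=0$, let the smallest clock win, so that $K=1$.

Sort the pairs $(Z_i,E_i)$ by their clocks. The sorting permutation depends only on the clocks, so the sorted candidates are still i.i.d. and independent of the clocks.

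The sorted clocks have the law of $(T_{N,n}/N)_{n\le N}$. This is Rényi's representation [13]. To check it, note that their density is $N!\,e^{-\sum t_n}$ on $0=t_0<t_1<\dots<t_N$. The substitution $s_m=(N-m+1)(t_m-t_{m-1})$ maps this region onto the positive orthant, has Jacobian $N!$, and satisfies $\sum s_m=\sum t_n$.

Thus the sorted race is ORC, and $(K,Z_J)$ has the law of $(K_N,Z_{K_N})$. By (3), $J$ follows the MRC rule. This proves (A). ∎

### Proof of Theorem 2

**Step 1: add one sample.** Draw $Z_0\sim Q$ independently, and put $w_0=w(Z_0)$ and $V=w_0+W$. Almost surely $w_0>0$. Using fresh randomness, set
$$Y=\begin{cases}Z_0&\text{with probability }w_0/V,\\ Z_J&\text{with probability }W/V.\end{cases}$$
Given $\mathbf Z=(Z_0,\dots,Z_N)$, this picks each index $i\in\{0,\dots,N\}$ with probability $w_i/V$.

The law of $\mathbf Z$ has density $w_0$ with respect to $P^{N+1}$. So for any symmetric function $g\ge0$ of $\mathbf Z$,
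$$\mathbb E\,\frac gV=\int_{V>0}g\,\frac{w_0}V\,dP^{N+1}=\frac1{N+1}\int_{V>0}g\,dP^{N+1}.$$
The second equality holds because we may replace $w_0$ by any $w_i$ and average over $i$.

Taking $g=\sum_{i=0}^N w_i\mathbf 1_A(Z_i)$ gives $\Pr(Y\in A)=Q(A)$ for every measurable $A$. Taking also $g=1$, we obtain
$$Y\sim Q,\qquad \mathbb E\,\frac1V\le\frac1{N+1}. \tag{4}$$
The extra sample is picked with probability
$$\mathbb E\,\frac{w_0}V\le\Pr(w_0>a)+a\,\mathbb E\,\frac1V,$$
which proves (2).

**Step 2: count the earlier clocks.** Condition on $\mathbf Z$. Fix distinct $i,j\in\{1,\dots,N\}$ with $w_j>0$. The event $\{J=j,\ E_j<E_i\}$ says exactly that $j$ wins the race in which $w_i$ is raised to $\max(w_i,w_j)$. By (3), its probability is at least $w_j/(W+w_j)$. Hence
$$\Pr(J=j,\ E_i<E_j\mid\mathbf Z)\le\frac{w_j}W-\frac{w_j}{W+w_j}=\frac{w_j^2}{W(W+w_j)}. \tag{5}$$
Given $\mathbf Z$ and the clocks, on the event $J=j$ the mean of $1/w(Y)$ is
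$$\frac{w_0}V\cdot\frac1{w_0}+\frac WV\cdot\frac1{w_j}=\frac{W+w_j}{Vw_j}. \tag{6}$$
Multiply (5) by (6), and sum over $j$ and the $N-1$ choices of $i$. The factor $W+w_j$ cancels, leaving
$$\mathbb E\left[\frac{K-1}{w(Y)}\,\middle|\,\mathbf Z\right]\le(N-1)\sum_{j=1}^N\frac{w_j}{WV}=\frac{N-1}V .$$
The final bound also holds when $W=0$, since then $K=1$. By (4), $\mathbb E[1/w(Y)]=P(w>0)\le1$, and therefore
$$\mathbb E\,\frac K{w(Y)}\le1+\frac{N-1}{N+1}=\frac{2N}{N+1}.\qquad∎$$

## 4. The rest of Theorem 1

### Proof of (B)

Suppose $D<\infty$. Since $Y\sim Q$, Jensen's inequality and (1) give
$$\mathbb E\log K_N=\mathbb E\log w(Y)+\mathbb E\log\frac{K_N}{w(Y)}\le D+\log\frac{2N}{N+1}<D+1. \tag{7}$$
Averaging over $X$ gives $\mathbb E\log K_N\le C+1$.

Now let $K$ be any positive integer random variable with $\mathbb E\log K\le L$, where $L>0$. The Zipf law $r(n)\propto n^{-1-1/L}$ has normalising constant at most $1+\int_1^\infty x^{-1-1/L}\,dx=1+L$. Therefore
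$$H(K)\le\mathbb E[-\log r(K)]\le L+1+\log(L+1). \tag{8}$$
With $L=C+1$ this gives
$$H(K_N)\le C+\log(C+2)+2\le C+\log(C+1)+3.\qquad∎$$

The particular Zipf law recommended in [1] has $L=C+1+\kappa$. By (8) it also achieves the bound in (B), because $2+\kappa+\log(2+\kappa)<4$.

### Proof of (C)

By (A) and (2), with no boundedness assumption,
$$d_{\rm TV}(Q_N,Q)\le Q(w>a)+\frac a{N+1}\qquad\text{for all }a>0. \tag{9}$$
If $t\ge2B$, take $a=2^B$. Since $N\ge2^t$, the distance is at most $2^{B-t}\le2^{-t/2}$, which implies (C).

If $t<2B$, then $0\le t/2-\kappa<B$. The right side of (C) then exceeds $4\sqrt2\,e^{-1/4}>1$, so (C) holds trivially. ∎

Inequality (9) also covers the unbounded case treated in [1, Lemma D.1]. Let $N=2^{D+t}$ with $t\ge0$, and put $\rho=Q(\log w>D+t/2)$. Taking $a=2^{D+t/2}$ bounds the distance by $\min(1,\,2^{-t/2}+\rho)$. This is smaller than the bound $4(2^{-t/4}+2\sqrt\rho)^{1/2}$ given there.

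### Proof of (D)

Put $s_n=T_n/w(Z_n)$ and $c_n=T_{N,n}/T_n$. The PFR minimises $s_n$, and ORC minimises $c_ns_n$.

The factor $c_n$ is the average, with weights $S_m$, of the first $n$ terms of the increasing sequence $N/(N-m+1)$. So $c_n$ is nondecreasing in $n$ and lies in $[1,\,N/(N-n+1)]$.

Let $k=K_\infty$. For $k<n\le N$ we have both $c_n\ge c_k$ and $s_n\ge s_k$, so $K_N\le k$. For each of the finitely many $n<k$ we have $s_k<s_n$. Hence, for all large $N$,
$$c_ks_k\le\frac N{N-k+1}\,s_k<s_n\le c_ns_n\qquad(n<k),$$
and so $K_N=k$. ∎

The proofs of (A) and (D) work for any nonnegative weight function $w$. In particular, they do not need $Q\ll P$.

## 5. Two consequences

The first is the result on which the original proof of (B) rested.

**Corollary 3 (strong functional representation [3], with the constant in [5]).** Almost surely $K_\infty$ is finite. Moreover $Z_{K_\infty}\sim Q$, and in the coding problem
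$$H(K_\infty)\le C+\log(C+2)+2.$$

*Proof.* The strong law of large numbers gives $T_n/n\to1$ and $w(Z_n)/n\to0$ almost surely, so $s_n\to\infty$. Almost surely some $s_n$ is finite, so the minimum is attained.

By (D), $K_N=K_\infty$ eventually, almost surely. By (9) with $a=\sqrt N$, we have $Q_N\to Q$ in total variation. Hence $Z_{K_\infty}\sim Q$.

Fatou's lemma and (7) give $\mathbb E\log K_\infty\le D+1$. Average over $X$ and apply (8). ∎

The second is the remaining theorem of [1], on hybrid coding. Let $P$ be uniform on the box $\prod_{i=1}^d[0,M_i)$ with positive integers $M_i$, and put $M=\prod_iM_i$. Suppose each $Q_x$ is supported in a half-open, axis-parallel unit cube inside the box. Let $R_x$ be uniform on that cube.

The parties share i.i.d. uniform vectors $U_n\in[0,1)^d$. The sender forms $Z_n=A_n+U_n$, where $A_n$ is the unique integer vector that puts $Z_n$ in the cube. Given $X=x$, these candidates are i.i.d. with law $R_x$. The sender runs ORC with proposal $R_x$ and transmits $(K_N,A_{K_N})$.

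**Corollary 4 ([1, Theorem 3.5], with 3 in place of 4).**
$$H(K_N,A_{K_N})\le C+\log(C-\log M+1)+3 .$$

*Proof.* On the cube, $dR_x/dP=M$. So $D(Q_x\|R_x)=D(Q_x\|P)-\log M$. Applying (7) for each $x$ gives $\mathbb E\log K_N\le C'+1$, where $C'=C-\log M\ge0$. By (8), $H(K_N)\le C'+\log(C'+1)+3$.

The vector $A_{K_N}=\lfloor Z_{K_N}\rfloor$ takes at most $M$ values, so it adds at most $\log M$ to the entropy. ∎

## References

1. L. Theis and N. Yosri. Algorithms for the communication of samples. ICML, 2022. arXiv:2110.12805.
2. M. Havasi, R. Peharz and J. M. Hernández-Lobato. Minimal random code learning: getting bits back from compressed model parameters. ICLR, 2019.
3. C. T. Li and A. El Gamal. Strong functional representation lemma and applications to coding theorems. *IEEE Trans. Inf. Theory* 64(11):6967–6978, 2018.
4. C. T. Li and V. Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. *IEEE Trans. Inf. Theory* 67(5):2624–2651, 2021.
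5. C. T. Li. Channel simulation: theory and applications to lossy compression and differential privacy. *Found. Trends Commun. Inf. Theory* 21(6):847–1106, 2024.
6. C. T. Li. The optimal constant for one-shot channel simulation and strong functional representation lemma. arXiv:2611.13397, 2026.
7. B. Phan, A. Khisti and C. Louizos. Importance matching lemma for lossy compression with side information. AISTATS, 2024. arXiv:2401.02609.
8. B. Phan, L. Mackey and D. Alvarez-Melis. Universal bounds for self-normalized Kullback–Leibler estimation. arXiv:2610.12851, 2026.
9. G. Flamich, S. Hill, F. Alajaji and T. Linder. Functional information, optimal channel simulation and lossy source coding. arXiv:2611.20279, 2026.
10. S. Chatterjee and P. Diaconis. The sample size required in importance sampling. *Ann. Appl. Probab.* 28(2):1099–1135, 2018.
11. C. Andrieu, A. Doucet and R. Holenstein. Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B* 72(3):269–342, 2010.
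12. Y. Zhu, C. Wang, M. Chen and Y. Lu. Stein guidance without gradients: discretization uniform diffusion inference time scaling beyond particle SMC. arXiv:2611.28654, 2026.
13. A. Rényi. On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* 4:191–231, 1953.
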